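# Using Least Counterexamples for Downward Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hemaspaandra, Hemaspaandra, and Hempel proved that, for all $m>0$ and $0<i<k$,

$$\Delta_i^p \mathbin{\triangle} \mathrm{DIFF}_m(\Sigma_k^p)=\Sigma_i^p \mathbin{\triangle} \mathrm{DIFF}_m(\Sigma_k^p)\ \Rightarrow\ \mathrm{DIFF}_m(\Sigma_k^p)=\mathrm{coDIFF}_m(\Sigma_k^p). \qquad (*)$$

Their proof divides the inputs into easy and hard strings. In the critical case $i=k-1$, most of the work goes into avoiding a test of which kind the input is, since that test appears to need a $\Sigma_k^p$ oracle. We observe that, by self-reducibility, a $\Sigma_i^p$ oracle can carry out the test and also find a witness for each easy string. This gives one short proof of $(*)$ for all $m$, $i$, and $k$. We also give a short proof of the same authors' companion theorem on closure under complementation.

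## 1 Introduction

When does an equality between two complexity classes force an equality between smaller ones? Within the polynomial hierarchy, the first such *downward collapse* concerned one query versus two. Hemaspaandra, Hemaspaandra, and Hempel [7] showed for $k>2$ that if a second query to $\Sigma_k^p$ adds no power, then $\Sigma_k^p=\Pi_k^p$. Buhrman and Fortnow [3] added the case $k=2$, and gave an oracle relative to which the case $k=1$ fails. The following result covers every number of queries and every $k>1$.

**Theorem 1.1** ([8, 9]) *For $m>0$ and $k>1$, the equality $\mathrm{P}^{\Sigma_k^p}_{m\text{-tt}}=\mathrm{P}^{\Sigma_k^p}_{(m+1)\text{-tt}}$ implies $\mathrm{DIFF}_m(\Sigma_k^p)=\mathrm{coDIFF}_m(\Sigma_k^p)$.*

This is a corollary of $(*)$, which is the main theorem of [9] (Theorem 3.3 there). The only earlier proof of $(*)$ known to us is the one in [8, 9], and it has two parts. For $i<k-1$ it appeals to a separate theorem on closure under complementation. For $i=k-1$ it builds an algorithm that does not know whether its input is easy or hard. That construction needs a nested normal form for the boolean hierarchy, a parity argument reconciling the guesses of $m$ machines, one-sided approximations to $m$ sets, and a proof that these pieces can be combined.

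Our proof needs neither the case distinction nor those devices. The hypothesis of $(*)$ attaches to each input $x$ a $\Delta_i^p$ algorithm that attempts to decide a $\Sigma_i^p$-complete set. If the attempt is correct on all short strings, it lets us decide $x$ one level lower in the hierarchy. If not, any counterexample gives an instance whose answer is opposite to that of $x$. Recognizing an arbitrary counterexample is expensive. But the *least* counterexample is also the least string at which the attempt contradicts the self-reduction of the complete set, and such contradictions can be recognized in $\Delta_i^p$. So a $\Sigma_i^p$ oracle finds it by binary search.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for $(*)$, reproves the theorem on closure under complementation.

The ingredients have the following sources. The easy-hard technique is Kadin's [10]. Using the input as its own hard string, and coordinating machines through a lexicographically extreme witness, both come from [7]. Buhrman and Fortnow [3], and then [8, 9], use self-reducibility in this setting to make the algorithm for hard strings err on one side only. Testing a purported SAT algorithm against the self-reduction is familiar from the Karp–Lipton theorem [11]. Bshouty et al. [2] extract counterexamples to SAT circuits with an NP oracle, and Fortnow, Pavan, and Sengupta [6] apply such counterexamples to the two-queries problem for NP. Our contribution is to notice that this test removes the obstacle described in [9, footnote 1 and the proof of Theorem 3.4], so that the plan of [7] works after all when $i=k-1$.

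## 2 Preliminaries

Strings are ordered first by length and then lexicographically. We identify a set with its characteristic function, write $B(x,u)$ for $B(\langle x,u\rangle)$, and write $\oplus$ for addition modulo 2. Quantifiers in descriptions of polynomial-hierarchy sets range over strings of polynomially bounded length.

**Definition 2.1**

1. For $j\ge1$, a *$\Delta_j^p$ algorithm* is a deterministic polynomial-time algorithm with a $\Sigma_{j-1}^p$ oracle. It may output strings. The sets decided by such algorithms form the class $\Delta_j^p$.
2. For classes $\mathcal C$ and $\mathcal D$, the class $\mathcal C\mathbin{\triangle}\mathcal D$ consists of the symmetric differences of a set in $\mathcal C$ with a set in $\mathcal D$.
3. ([4]) $\mathrm{DIFF}_m(\mathcal C)$ consists of the sets $L_1-(L_2-(\cdots-L_m))$ with $L_1,\dots,L_m\in\mathcal C$. Their complements form $\mathrm{coDIFF}_m(\mathcal C)$.
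4. $\mathrm P^{\mathcal C}_{m\text{-tt}}$ consists of the sets decidable in polynomial time with $m$ nonadaptive queries to a set in $\mathcal C$.

We use the following textbook facts.

**Proposition 2.2** *Let $j\ge1$.*

1. ([12, 14]) *A set is in $\Sigma_j^p$ if and only if it is defined by $j$ alternating quantifiers, the first existential, applied to a polynomial-time predicate. The true quantified boolean sentences with this pattern of quantifier blocks form a $\le_m^p$-complete set for $\Sigma_j^p$.*
2. *Let $R\in\Delta_j^p$ and let $p$ be a polynomial. Some $\Delta_{j+1}^p$ algorithm, given $x$, finds the least $u$ with $|u|\le p(|x|)$ and $R(x,u)=1$, or reports that there is none.*

Part 2 is binary search with the oracle $\{\langle x,v\rangle\mid(\exists u\le v)[R(x,u)=1]\}$, which is in $\mathrm{NP}^{\Delta_j^p}=\Sigma_j^p$.

The next observation says that $\Delta_k^p$ preprocessing is free for $\mathrm{DIFF}_m(\Sigma_k^p)$.

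**Observation 2.3** *Let $L$ be a set and let $E\in\mathrm{DIFF}_m(\Sigma_k^p)$. Suppose that a $\Delta_k^p$ algorithm, on each input $x$, either announces the value $L(x)$ or produces a string $y$ with $E(y)\ne L(x)$. Then $\overline L\in\mathrm{DIFF}_m(\Sigma_k^p)$.*

**Proof:** Write $E=E_1-(E_2-(\cdots-E_m))$ with each $E_j\in\Sigma_k^p$. Let $F_j$ be the set of inputs on which the algorithm produces a string in $E_j$, and let $H$ be the set of inputs on which it announces $0$. A $\Sigma_k^p$ machine can run the algorithm, so all these sets are in $\Sigma_k^p$. Finally, $\overline L=(H\cup F_1)-(F_2-(\cdots-F_m))$. ∎

## 3 A Short Proof of the Downward Translation

**Theorem 3.1** ([9, Theorem 3.3]) *For all $m>0$ and $0<i<k$, the equality $\Delta_i^p\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p)=\Sigma_i^p\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p)$ implies $\mathrm{DIFF}_m(\Sigma_k^p)=\mathrm{coDIFF}_m(\Sigma_k^p)$.*

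The proof uses one complete set.

**Notation 3.2** *Fix $m>0$ and $0<i<k$. Let $A$ be the $\Sigma_i^p$-complete set of true sentences $\exists X_1\forall X_2\cdots Q_iX_i\,\varphi$. The blocks of variables $X_j$ may be empty, and the boolean formula $\varphi$ may contain the constants $0$ and $1$. The code of a constant is no longer than the code of any variable.*

We need two lemmas about attempts to decide $A$. The first finds a counterexample to an incorrect attempt, and the second exploits a correct one. Neither uses the hypothesis of the theorem, and both are proved right after it.

**Lemma 3.3** *Let $B\in\Delta_i^p$ and let $p$ be a polynomial. Some $\Delta_{i+1}^p$ algorithm, given $x$, finds a string $u$ with $|u|\le p(|x|)$ and $B(x,u)\ne A(u)$, or reports that there is none.*

**Lemma 3.4** *For each $L\in\mathrm{DIFF}_m(\Sigma_k^p)$ there is a polynomial $p$ with the following property. For every $B\in\Pi_i^p$, some $\Delta_k^p$ algorithm, given $x$ and $z$, outputs $L(x)$ whenever $B(z,u)=A(u)$ for all $u$ with $|u|\le p(|x|)$.*

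**Proof of Theorem 3.1** Let $L\in\mathrm{DIFF}_m(\Sigma_k^p)$, and take $p$ from Lemma 3.4. The set $\{\langle x,u\rangle\mid A(u)\oplus L(x)=1\}$ is in $\Sigma_i^p\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p)$. By hypothesis, there are $B\in\Delta_i^p$ and $E\in\mathrm{DIFF}_m(\Sigma_k^p)$ such that, for all $x$ and $u$,

$$A(u)\oplus L(x)=B(x,u)\oplus E(x,u). \tag{3.1}$$

On input $x$, use Lemma 3.3 to look for a string $u$ with $|u|\le p(|x|)$ and $B(x,u)\ne A(u)$.

1. If there is one ($x$ is *easy*), then $E(x,u)\ne L(x)$ by (3.1). Produce $\langle x,u\rangle$.
2. If there is none ($x$ is *hard*), compute $L(x)$ by Lemma 3.4 with $z=x$, and announce it. The lemma applies because $B\in\Delta_i^p\subseteq\Pi_i^p$.

Since $i+1\le k$, this is a $\Delta_k^p$ algorithm. Observation 2.3 gives $\overline L\in\mathrm{DIFF}_m(\Sigma_k^p)$. Thus $\mathrm{DIFF}_m(\Sigma_k^p)$ is closed under complementation. ∎

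**Proof of Lemma 3.3** Call $u$ *splittable* if it is a sentence of the form in Notation 3.2 with $X_1$ nonempty. In that case, obtain $u^0$ and $u^1$ by removing the first variable from $X_1$ and replacing it in $\varphi$ by $0$ and by $1$, respectively. Both are shorter than $u$, and $A(u)=A(u^0)\vee A(u^1)$. Define

$$T(x,u)=\begin{cases}B(x,u^0)\vee B(x,u^1)&\text{if $u$ is splittable,}\\ A(u)&\text{otherwise.}\end{cases}$$

A string that is not splittable is either malformed or has at most $i-1$ quantifier blocks, so a $\Delta_i^p$ algorithm can decide whether it is in $A$. Hence $T\in\Delta_i^p$.

Fix $x$, and call $u$ a *counterexample* if $B(x,u)\ne A(u)$. If no string shorter than $u$ is a counterexample, then $T(x,u)=A(u)$. So $T(x,\cdot)$ agrees with $A$ up to and including the least counterexample, and everywhere if there is no counterexample. It follows that the least counterexample is the least $u$ with $B(x,u)\ne T(x,u)$, and that each exists exactly when the other does. The condition $B(x,u)\ne T(x,u)$ is in $\Delta_i^p$, so part 2 of Proposition 2.2 supplies the algorithm. ∎

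**Proof of Lemma 3.4** This is the usual oracle-replacement argument, as in [7, 9, 10]. The asserted property of $L$ is preserved by boolean operations (add the polynomials). So we may assume that $L$ is defined by $k$ alternating quantifiers and, after complementing if necessary, that quantifier number $k-i$ is universal. The last $i$ quantifiers then define a $\Sigma_i^p$ predicate, which reduces to $A$. Thus, for some polynomial-time function $g$,

$$x\in L\iff(Q_1y_1)\cdots(Q_{k-i}y_{k-i})\,[\,g(x,y_1,\dots,y_{k-i})\in A\,],\qquad Q_{k-i}=\forall .$$

Let $p(|x|)$ bound the lengths of the values of $g$ that occur here.

Now replace the bracket by $[\,\langle z,g(x,y_1,\dots,y_{k-i})\rangle\in B\,]$. For $z$ as in the lemma, the truth value does not change. Since $B\in\Pi_i^p$, the new bracket can be written with $i$ alternating quantifiers, the first of which is universal and merges with $Q_{k-i}$. That leaves $k-1$ alternating quantifiers, so one query to $\Sigma_{k-1}^p$ evaluates the expression. ∎

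## 4 Downward Collapse from a Complementation Hypothesis

The same plan proves the companion theorem of [9] in full. Here $i<k-1$, so the search for a witness needs no self-reducibility, and the work lies in the hard case.

**Theorem 4.1** ([9, Theorem 4.1]) *For all $s,m>0$ and $0<i<k-1$, closure of $\mathrm{DIFF}_s(\Sigma_i^p)\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p)$ under complementation implies $\mathrm{DIFF}_m(\Sigma_k^p)=\mathrm{coDIFF}_m(\Sigma_k^p)$.*

Define the *depth* of $y$ in a list of sets $S_1,\dots,S_s$ to be the largest $j\in\{0,\dots,s\}$ such that $y$ belongs to all of $S_1,\dots,S_j$. Then $y\in S_1-(S_2-(\cdots-S_s))$ exactly when the depth of $y$ is odd.

**Proof of Theorem 4.1** Let $L\in\mathrm{DIFF}_m(\Sigma_k^p)$. Take $A$ from Notation 3.2 and $p$ from Lemma 3.4. For an $s$-tuple $u$ of strings, let $a(u)=s-t$, where $t$ is the length of the longest initial segment of $u$ with no entry in $A$. The sets $\{u\mid a(u)\ge j\}$, $1\le j\le s$, are in $\Sigma_i^p$, and $a(u)$ is the depth of $u$ in them. Hence

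$$\{\langle x,u\rangle\mid a(u)+L(x)\text{ is odd}\}\in\mathrm{DIFF}_s(\Sigma_i^p)\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p).$$

By hypothesis, the complement of this set is in the same class. So there are $E\in\mathrm{DIFF}_m(\Sigma_k^p)$ and $B_1,\dots,B_s\in\Sigma_i^p$ such that

$$a(u)+L(x)+1\equiv b(x,u)+E(x,u)\pmod 2, \tag{4.1}$$

where $b(x,u)$ is the depth of $\langle x,u\rangle$ in $B_1,\dots,B_s$.

For the rest of this section, all entries of tuples have length at most $p(|x|)$. Call $x$ *easy* if $a(u)=b(x,u)$ for some $s$-tuple $u$, and *hard* otherwise. The condition $a(u)=b(x,u)$ is in $\Delta_{i+1}^p$. By Proposition 2.2, a $\Delta_{i+2}^p$ algorithm finds such a $u$ or reports that $x$ is hard. If it finds one, then $E(x,u)\ne L(x)$ by (4.1), and we produce $\langle x,u\rangle$. For hard strings we use the following lemma, proved below.

**Lemma 4.2** *There are a set $G\in\Pi_i^p$ and a $\Delta_{i+2}^p$ algorithm that, given a hard string $x$, outputs a string $z$ such that $G(z,v)=A(v)$ for all $v$ with $|v|\le p(|x|)$.*

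If $x$ is hard, we compute this $z$, obtain $L(x)$ from Lemma 3.4 applied to $G$, and announce it. Since $i+2\le k$, Observation 2.3 gives $\overline L\in\mathrm{DIFF}_m(\Sigma_k^p)$. ∎

What remains is the maximal hard sequence argument of [10, 5, 1], which [9] also uses. Expressing it through depths makes a recursive definition of hard sequences unnecessary.

**Proof of Lemma 4.2** For a tuple $w$ with $t\le s$ entries, let $R(x,w)$ be the statement

$$b(x,u)\le s-t\ \text{ for every $s$-tuple $u$ that begins with $w$.}$$

Call $w$ *good* if $R(x,w)$ holds and no entry of $w$ is in $A$. Both $R$ and goodness are $\Pi_i^p$ conditions, and the empty tuple is good. Applying Proposition 2.2 for each $t\le s$, a $\Delta_{i+2}^p$ algorithm finds a good tuple $w$ with the largest possible number $t$ of entries.

Let $x$ be hard. Then $t<s$, since otherwise $a(w)=0=b(x,w)$. For $|v|\le p(|x|)$, write $wv$ for the tuple $w$ with the entry $v$ appended. We claim that $v\in A$ if and only if $R(x,wv)$ holds.

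($\Rightarrow$): Let $v\in A$. Every $s$-tuple $u$ that begins with $wv$ has $a(u)=s-t$. It also has $b(x,u)\le s-t$, because $w$ is good. Since $x$ is hard, $b(x,u)\ne a(u)$, and so $b(x,u)\le s-t-1$.

($\Leftarrow$): If $R(x,wv)$ held and $v\notin A$, then $wv$ would be a good tuple longer than $w$.

Thus we may take $z=\langle x,w\rangle$ and $G=\{\langle\langle x,w\rangle,v\rangle\mid R(x,wv)\}$. ∎

## 5 Conclusions

Theorem 3.1 rests on equation (3.1), one binary search, and one merging of quantifiers. As in [9], the result on bounded queries follows from it.

**Corollary 5.1** (Theorem 1.1) *For $m>0$ and $k>1$,*

$$\mathrm{P}^{\Sigma_k^p}_{m\text{-tt}}=\mathrm{P}^{\Sigma_k^p}_{(m+1)\text{-tt}}\ \Rightarrow\ \mathrm{DIFF}_m(\Sigma_k^p)=\mathrm{coDIFF}_m(\Sigma_k^p).$$

**Proof:** Wagner [13] showed that $\mathrm{P}^{\Sigma_k^p}_{m\text{-tt}}=\mathrm P\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p)$ for all $m,k\ge1$. The hypothesis therefore gives

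$$\mathrm{NP}\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p)\subseteq\mathrm{P}^{\Sigma_k^p}_{(m+1)\text{-tt}}=\mathrm P\mathbin{\triangle}\mathrm{DIFF}_m(\Sigma_k^p).$$

The reverse inclusion is trivial, so Theorem 3.1 applies with $i=1$. ∎
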